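\documentclass[aps,prd,preprint,fleqn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Muon-to-electron ratios of the semileptonic decays of $D$ and $D_s$ into a pseudoscalar meson with the QED corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratios $R$ of the muon and electron branching fractions of $D^0\to K^-\ell^+\nu$, $D^0\to\pi^-\ell^+\nu$, $D_s\to K^0\ell^+\nu$ and $D_s\to\eta\ell^+\nu$ are studied at order $\alpha$. The best existing predictions carry a QED uncertainty of $0.005$, which is about thirty to fifty times their lattice error. We expand the photon-inclusive width in the lepton mass $m$ for general hadronic matrix elements. The ratio has no correction of order $\alpha m^0$ or $\alpha m$. The $\alpha m^2\ln m$ term is fixed by the uncorrected ratio. The $\alpha m^3$ term is given in closed form and vanishes for a neutral parent. Through this order, the unknown electromagnetic structure of the mesons enters by one constant multiplying $\alpha m^2$, whose size we estimate from four solvable decays. With the published lattice input we obtain $R=0.9765(2)(6)$, $0.9870(2)(6)$ and $0.9814(1)(6)$ for the first three channels. The second error is the QED uncertainty, reduced by a factor of eight.
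\end{abstract}

\maketitle

\section{Introduction}

The semileptonic decays $D_{(s)}\to P\ell\nu$, with $P$ a pseudoscalar meson, determine $|V_{cs}|$ and $|V_{cd}|$ and test the universality of the lepton couplings. The CKM element and the normalization of the form factors cancel in
\begin{equation}
R=\frac{BR(D_{(s)}\to P\mu^+\nu_\mu(\gamma))}{BR(D_{(s)}\to Pe^+\nu_e(\gamma))},
\end{equation}
so that this is one of the most precisely predicted observables of these decays. In 2018, Riggio et al.\ obtained $R=0.975(1)$ for $D\to K$ and $0.985(2)$ for $D\to\pi$ from lattice form factors without QED \cite{Riggio}. In 2021, the HPQCD collaboration reached a lattice error of $0.0002$ for $D\to K$ and added $0.005$ for the unknown QED effects \cite{HPQCD}. Rahmani and Xiao calculated the electron and muon branching fractions with three Isgur-Wise functions (IWFs) and a pole model \cite{RX}. Their results correspond to $R=0.969$--$0.982$ for $D\to K$ and $0.898$--$0.992$ for $D\to\pi$. The Fermilab Lattice and MILC collaborations computed $R$ in three channels with lattice errors below $0.0002$, again with a QED uncertainty of $0.005$ \cite{FNAL}. In 2026, BESIII presented precise measurements for both leptons \cite{BESK,BESpi}, with a statistical error of about $0.003$ on the ratio for $D^0\to K^-$. Thus, the prediction is limited by QED, at a level which the data have now reached.

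The lepton mass dependence of radiative corrections has been studied in other processes. By the Kinoshita-Lee-Nauenberg theorem, inclusive widths are finite for a massless lepton \cite{KLN}. Isidori et al.\ examined the cancellation of the collinear logarithms in exclusive $B$ decays \cite{INZ}. The closest work to ours is that of Tomalak et al.\ \cite{Tomalak}, who controlled the ratio of the $\nu_\mu$ and $\nu_e$ cross sections on nucleons by expanding it in $m^2$ and $m^2\ln m$. The absorption of mass logarithms into a running mass is familiar from hadronic $\tau$ decays \cite{BNP}. A term $\alpha m^3$ appears in Nir's result for the decay of a point fermion \cite{Nir,vRS}. In inclusive $b\to c$ decays, the infrared-sensitive dependence on $m_c$ has been traced to local operators with charm fields \cite{BFL,BUZ}. We adapt these ideas to an exclusive hadronic transition.

In the present work, we derive the lepton mass expansion of $R$ through order $\alpha m^3$, with the coefficients of both non-analytic terms, without a model for the mesons. One constant is not calculated, and its estimated size gives our QED error. The framework is set up and the expansion is derived in Section \ref{s2}. In Section \ref{s3}, we check it against exact results and apply it to $D$ and $D_s$. Section \ref{s4} contains our conclusions.

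\section{Theoretical Framework}
\label{s2}

Let the parent have mass $M$, momentum $p=Mv$ and charge $Q=0$ or $1$, and let $E_0=(M^2-M_P^2)/2M$. Without QED, the width for a lepton of mass $m$ is
\begin{equation}
\Gamma_0(m)=\frac{G_F^2|V|^2}{24\pi^3}\int_{m^2}^{q^2_{\max}}dq^2\,(1-x)^2\left[\left(1+\frac x2\right)a(q^2)+\frac{3x}{2}\,b(q^2)\right],
\label{tree}
\end{equation}
with $x=m^2/q^2$, $a=|\vec p_P|^3F_1^2$ and $b=|\vec p_P|E_0^2F_0^2$, where $F_1$ and $F_0$ are the vector and scalar form factors. The integrand equals
\[
a+\tfrac32x(b-a)-3x^2b+\tfrac12x^3(a+3b).
\]
Since $F_1(0)=F_0(0)$, we have $a(0)=b(0)$, and no $m^2\ln m$ term arises. Neglecting the electron mass and taking $m=m_\mu$, we get
\begin{equation}
R_0\equiv\frac{\Gamma_0(m)}{\Gamma_0(0)}=1-\frac{m^2}{\Lambda^2}+O(m^4\ln m),\qquad
\frac1{\Lambda^2}=\frac{3a(0)-\frac32\int dq^2\,(b-a)/q^2}{\int dq^2\,a},
\label{R0}
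\end{equation}
where the integrals run from $0$ to $q^2_{\max}$. The scale $\Lambda$ is $0.7$--$0.9$ GeV in our channels.

We can also integrate first over $P$ and the neutrino at fixed lepton momentum $K$,
\begin{equation}
\Gamma_0(m)=\int d^4K\,\delta_+(K^2-m^2)\,K\cdot W(K).
\label{W}
\end{equation}
The vector $W$ does not depend on $m$. It is regular at $K=0$, because $(p-K)^2=M^2$ lies far above the $P\nu$ threshold. Writing $W^\mu(0)=Av^\mu/2\pi$, the spectrum at small lepton energy is $d\Gamma_0/dE\simeq AE\sqrt{E^2-m^2}$. To find $A$, we use the massless Dalitz density
\[
\frac{d\Gamma_0}{dE\,dq^2}=\frac{G_F^2|V|^2}{16\pi^3}F_1^2\,(4EE_\nu-q^2).
\]
For small $E$ one has $E_\nu\simeq E_0$ and $0\le q^2\le4EE_0$, which gives
\begin{equation}
A=\frac{G_F^2|V|^2F_1(0)^2E_0^2}{2\pi^3}.
\label{A}
\end{equation}

Next, we consider the width $\Gamma(m)$ at order $\alpha$, including real photons of all energies. We take $m\to0$ at fixed hadronic scales and use the expansion by regions \cite{BS} in $d=4-2\epsilon$ dimensions. This is the standard method for such expansions, and we do not claim a higher level of rigor than it provides. We make one assumption on the hadronic matrix elements of the weak current with one or two electromagnetic currents. They are smooth on the scale $m$, except for the poles of the external mesons, which are fixed by Low's theorem \cite{Low}.

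In the squared amplitude, the photon joins the hadrons to the hadrons (HH), the lepton to the hadrons (LH), or the lepton to itself (LL). We denote by $K$ the momentum of the charged lepton line at a weak vertex. In the LH class, we choose the vertex whose hadronic matrix element has no photon attached. The bare mass $m_B$ is used in the propagators. Both ends of the lepton line are left-handed, so its trace contains an even number of explicit mass factors. There are four cases.

(i) \emph{Hard region.} If no lepton propagator is soft or collinear to the photon, the integrand is Taylor expanded in $m_B$. By the chirality argument, the result is a series in $m_B^2$. This covers the HH class with an energetic lepton. It also covers the LH and LL classes for $s\equiv K^2>s_0$, where $m^2\ll s_0\ll E_0^2$, since only the hard real emission contributes there.

(ii) \emph{Energetic $K$ with $s<s_0$, in the LH and LL classes.} We fix $(p-K)^2$ and the angles, so that the phase space weight is a power series in $s$. Let $l$ be the photon momentum and $k=K-l$. Non-collinear hard loop momenta give a function regular in $s$ and $m^2$, and belong to case (i). A soft wide-angle photon gives a scaleless virtual integral and a real emission proportional to powers $(s-m^2)^{n-2\epsilon}$. Their integrals up to $s_0$ are again series in $m^2$.

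For a photon collinear to $K$, the real and the virtual cuts contain the same hadronic factor. We expand it around $l=zK$ and integrate over the small components of $l$. The two cuts are then the continuum and the pole parts of the discontinuity in $s$ of functions of the type
\begin{equation}
G(s)=\frac{\Gamma_{\rm E}(\epsilon)}{(s-m^2)^j}\int_0^1dz\,\varphi(z)\,N(z,s,m^2)\left[z\left(m^2-(1-z)s\right)\right]^{-\epsilon}.
\label{G}
\end{equation}
Here $\Gamma_{\rm E}$ is Euler's function, $j=1$ for LH and $j=2$ for LL, and $N$ is a polynomial. The function $\varphi$ contains the unknown hadronic structure. It is smooth at $z=1$, and its poles at $z=0$ are regulated by $z^{-\epsilon}$. The singularities of $G$ lie on the positive $s$ axis. By Cauchy's theorem,
\begin{equation}
\int_0^{s_0}ds\,s^n\left[G(s+i0)-G(s-i0)\right]=-\oint_{|s|=s_0}ds\,s^n\,G(s).
\end{equation}
On the circle, Eq.~(\ref{G}) can be expanded in $m^2/s$ for any $\varphi$, except at the endpoint $1-z\sim m^2/s$. At this endpoint the internal lepton $k$ is soft and all the other factors are expanded in $k$. What remains is
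\begin{equation}
\int d^dk\,\frac{\gamma\cdot k+m}{k^2-m^2}\,\{1,\;k^\mu,\;\dots\}\;\propto\;\{m^{3-2\epsilon},\;m^{4-2\epsilon}\gamma^\mu,\;\dots\}.
\end{equation}
The first term has one explicit mass factor, and needs a second one to survive the trace. Hence case (ii) gives a series in $m_B^2$, plus non-analytic terms starting at $m^4$.

(iii) \emph{Soft $K$ with a hard photon.} The photon only changes the smooth function $W$ in Eq.~(\ref{W}), or supplies a structure with an explicit factor $m$. After expanding in $K$, the only candidate of dimension three is
\[
\int d^dK\,\delta_+(K^2-m^2)\,K^\mu=\tfrac12v^\mu\int d^{d-1}K=0 .
\]
All the other terms are of order $m^4$ or higher. The same holds for the soft region without a photon.

(iv) \emph{Soft $K$ with a soft photon.} This region starts at $m^3$, and we need only its leading power. By Low's theorem, the parent and the daughter act as Wilson lines $Y_{\rm in}$ and $Y_{\rm out}$, which end and begin at the weak vertex. The soft momenta drop out of the momentum conservation, so the sum over the soft states $X$ is complete. For a spinor component $\ell_i$ of the lepton field, we have
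\begin{equation}
\sum_X\left|\langle X|Y_{\rm out}\,\ell_i(0)\,Y_{\rm in}|0\rangle\right|^2
=\langle0|Y_{\rm in}^\dagger\,\ell_i^\dagger(0)\ell_i(0)\,Y_{\rm in}|0\rangle ,
\end{equation}
and likewise for the off-diagonal components. The outgoing line has cancelled by $Y_{\rm out}^\dagger Y_{\rm out}=1$. We are left with the lepton current at the position of a static charge $Q$. Its axial and spatial parts vanish by parity and rotational invariance. For free fields, $\langle\ell^\dagger\ell\rangle=\pi^{-2}\int dE\,E\sqrt{E^2-m^2}$, and the comparison with the spectrum below Eq.~(\ref{W}) fixes the normalization,
\begin{equation}
\Gamma_{\rm soft}=\pi^2A\,\langle\ell^\dagger\ell(0)\rangle_Q .
\end{equation}

The induced charge density $-e\langle\ell^\dagger\ell\rangle_Q$, with $e>0$, is that of Uehling \cite{Uehling}. Up to a scaleless term,
\begin{equation}
\langle\ell^\dagger\ell(0)\rangle_Q=-Q\,\frac{2\alpha}{\pi}\int_0^1dy\,y(1-y)\int\frac{d^3l}{(2\pi)^3}\ln\left[\vec l^{\,2}+\frac{m^2}{y(1-y)}\right].
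\end{equation}
In dimensional regularization, $\int d^3l\,\ln(\vec l^{\,2}+\sigma^2)/(2\pi)^3=-\sigma^3/6\pi$. Using also $\int_0^1dy/\sqrt{y(1-y)}=\pi$, we obtain
\begin{equation}
\langle\ell^\dagger\ell(0)\rangle_Q=\frac{Q\alpha m^3}{3\pi},\qquad
\Gamma_{\rm soft}=\frac{\pi\alpha}{3}\,QAm^3 .
\label{soft}
\end{equation}

We now add the four cases. Below order $m^3$, only the series in $m_B^2$ is present. The width is finite after the renormalization of the lepton mass and of the weak operator, and the latter does not depend on $m$. Therefore, the first two coefficients of the series are separately finite when $m_B$ is expressed by the $\overline{\rm MS}$ mass,
\begin{equation}
\bar m^2(\mu)=m^2\left[1-\frac\alpha\pi\left(2+3\ln\frac\mu m\right)\right].
\label{mbar}
\end{equation}
Thus, up to terms of order $m^4$ times logarithms,
\begin{equation}
\Gamma(m)=C_0+C_2(\mu)\,\bar m^2(\mu)+\frac{\pi\alpha}{3}\,QAm^3,
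\label{OPE}
\end{equation}
where $C_0$ and $C_2$ do not depend on the lepton.

We choose $\mu=\Lambda$ and define a constant $c$ by
\[
\frac{C_2(\Lambda)}{C_0}=-\frac1{\Lambda^2}\left(1+\frac\alpha\pi\,c\right).
\]
In the terms of order $\alpha$, Eq.~(\ref{R0}) allows us to replace $m^2/\Lambda^2$ by $1-R_0$. Using Eqs.~(\ref{A}), (\ref{mbar}) and (\ref{OPE}), we arrive at our main result,
\begin{equation}
\boxed{\;R=R_0+\frac\alpha\pi(1-R_0)\left[2-\frac32\ln(1-R_0)-c\right]
+Q\,\frac{\alpha\,G_F^2|V|^2F_1(0)^2E_0^2\,m^3}{6\pi^2\,\Gamma_e}\;}
\label{main}
\end{equation}
where $\Gamma_e$ is the electron width. The omitted terms are of order $\alpha m^4$ times logarithms, and of order $\alpha^2$.

Note that the short-distance electroweak factor has cancelled. So have the $m$-independent parts of the structure-dependent and Coulomb corrections, which dominate the QED uncertainty of each width. The unknown $c$ is suppressed by $1-R_0=0.013$--$0.024$ in addition to $\alpha/\pi$.

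\section{Semileptonic Decay Widths}
\label{s3}

We first compare Eq.~(\ref{main}) with decays for which the order $\alpha$ correction is known. This checks the coefficients and shows the size of $c$.

The first example is the limit of small recoil, in which the IWF equals one and the correction is given by Sirlin's function $g$ \cite{Sirlin}. We set $E_0=1$, $\beta=\sqrt{1-m^2/E^2}$, $L={\rm artanh}\,\beta$ and $u=(1-E)/E$. For $Q=1$, up to a factor independent of $m$,
\begin{align}
\Gamma&=A\int_m^1dE\,E^2(1-E)^2\,\beta\left(1+\frac{\alpha}{2\pi}g\right),\nonumber\\
\beta g&=\beta\left(3\ln\frac{m_p}{m}-\frac34\right)+4(L-\beta)\left[\frac u3-\frac32+\ln\frac{2(1-E)}{m}\right]\nonumber\\
&\quad-4\,{\rm Li}_2(1-e^{-2L})+L\left[2(1+\beta^2)+\frac{u^2}{6}-4L\right],
\end{align}
where $m_p$ is a reference mass. Here $\Lambda^2=1/5$ and $A/\Gamma_e=30$.

Since $d[E(L-\beta)]/dE=L$, an integration by parts combines the two terms with powers of $u$ into $2u(L-\beta)$. This contributes $m^2[\frac12\ln(2/m)-\frac5{12}]$ to the integral of $E^2(1-E)^2\beta g$ at order $m^2$. In the rest of $\beta g$, the coefficient of $m^2/E^2$ is
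\[
-\frac32\ln\frac{m_p}{m}+3\ln\frac{2E}{m}+\ln u-\frac98 .
\]
An $m^3$ term comes only from $-4\Phi$, where $\Phi={\rm Li}_2(1-e^{-2L})+L^2$ and $d\Phi/dL=2L\coth L$. With $E=m\cosh L$, another integration by parts gives $\frac83m^3\int_0^\infty L\,dL/\sinh L=\frac{2\pi^2}{3}m^3$. Altogether,
\begin{align}
\int_m^1dE\,E^2(1-E)^2\beta g&=\frac1{30}\left(3\ln\frac{m_p}{2}+\frac{81}{10}-\frac{4\pi^2}{3}\right)\nonumber\\
&\quad+m^2\left(\ln\frac2m-\frac12\ln\frac{m_p}{2}-\frac{17}{8}\right)+\frac{2\pi^2}{3}m^3+\dots,
\end{align}
and hence
\begin{equation}
R-R_0=\frac\alpha\pi\,5m^2\left(3\ln\frac2m-\frac{93}{40}-\frac{2\pi^2}{3}\right)+10\pi\alpha m^3+\dots
\end{equation}
Both the logarithm and the cubic term agree with Eqs.~(\ref{soft}) and (\ref{main}).

The second example is the same limit with $Q=0$. The spectrum has the additional Coulomb factor $1+\pi\alpha/\beta$, which adds $\pi\alpha(5m^2-10m^3)$ to $R$. The cubic term cancels, as predicted for a neutral parent.

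The third example is the muon decay, with a charged parent and a massless daughter. Our derivation applies to it after the average over the spin of the parent. With $\rho=m/M$, the width is proportional to \cite{Nir,vRS}
\begin{equation}
1-8\rho^2+\frac\alpha\pi\left[\frac{25}{8}-\frac{\pi^2}{2}-(34+24\ln\rho)\rho^2+16\pi^2\rho^3\right]+\dots
\end{equation}
In this case $\Lambda^2=M^2/8$ and $A/\Gamma_e=48/M^3$, and our expansion reproduces both $-24\rho^2\ln\rho$ and $16\pi^2\rho^3$.

The fourth example has a neutral parent and a massless charged daughter. It follows from the hadronic $\tau$ width \cite{BNP}, proportional to
\[
1+\frac{\alpha_s}{\pi}-8\left(1+\frac{16\alpha_s}{3\pi}\right)\frac{\bar m^2(M)}{M^2}+O(m^4),
\]
by the substitution $\alpha_s\to3\alpha/4$. It has the form of Eq.~(\ref{OPE}) without a cubic term. The four values of $c$ are listed in Table \ref{tc}.

\begin{table}[ht]
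\caption{The constant $c$ in the solvable cases.}
\label{tc}
\begin{tabular}{|l|c|c|l|}
\hline
Kinematics & $Q$ & $\Lambda^2$ & $c$\\ \hline
Small recoil & 1 & $E_0^2/5$ & $\frac{173}{40}+\frac{2\pi^2}{3}-\frac32\ln20=6.41$\\ \hline
Small recoil & 0 & $E_0^2/5$ & $\frac{173}{40}-\frac{\pi^2}{3}-\frac32\ln20=-3.46$\\ \hline
Massless daughter & 1 & $M^2/8$ & $\frac{25}{8}+\frac{\pi^2}{2}-\frac32\ln8=4.94$\\ \hline
Massless daughter & 0 & $M^2/8$ & $\frac{13}{4}-\frac32\ln8=0.13$\\ \hline
\end{tabular}
\end{table}

The examples cover both charges and both extremes of the recoil, and they include the Coulomb terms enhanced by $\pi^2$. For the charm mesons we take
\begin{equation}
c=0\pm10 .
\label{c}
\end{equation}
This range is an estimate and not a bound. It gives an error of $5.6\times10^{-4}$ for $D\to K$ and smaller errors for the other two lattice channels. We assign $6\times10^{-4}$ to all of them, because a partial cancellation in the numerator of Eq.~(\ref{R0}) need not persist at order $\alpha$. An error of $0.005$ would require $|c|\simeq90$ for $D\to K$.

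The examples do not contain the meson structure, but the kaon decays give some information on it. In chiral perturbation theory, the corrections to $K_{\mu3}$ and $K_{e3}$ differ by about $0.4\%$ for $K^0$ and $-0.1\%$ for $K^+$ \cite{CGN}. There $1-R_0\simeq1/3$, so that our expansion is not accurate. Nevertheless, the full values of $R-R_0$ are only about $3.5$ and $-0.7$ in units of $(\alpha/\pi)(1-R_0)$.

The other neglected effects are small on the scale of our error. The $\alpha m^4$ terms are of the size $(\alpha/\pi)(1-R_0)^2\ln^2(1-R_0)\simeq2\times10^{-5}$. The splitting $\Delta=M_{D^*}-M\simeq0.14$ GeV is close to $m_\mu$, so we should also consider the $D^*$ in case (iv). It enters through a magnetic coupling $e\kappa$, with $\kappa\lesssim2$ GeV$^{-1}$, which costs one more power of the soft momentum. With $A/\Gamma_e\lesssim15$ GeV$^{-3}$, we estimate its effect as $(\alpha/\pi)\kappa\,m^2\Delta^2A/\Gamma_e\sim2\times10^{-5}$.

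We show our results in Table \ref{tR}, where $R_0$ is taken from Ref.~\cite{FNAL}. The cubic term is present only for $D_s$. For this small term it is enough to use $F_1(0)|V_{cd}|\simeq0.14$, $BR\simeq3\times10^{-3}$, $E_0=0.92$ GeV and $\tau_{D_s}=5.04\times10^{-13}$ s. Strong isospin breaking is not added to the lattice input.

\begin{table}[ht]
\caption{The ratio $R$. The columns $\delta_2$ and $\delta_3$ are the second term (at $c=0$) and the third term of Eq.~(\ref{main}), in units of $10^{-4}$. The first error is from the lattice and the second from QED.}
\label{tR}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Decay & $\delta_2$ & $\delta_3$ & This work & Lattice \cite{FNAL} & Models \cite{RX}\\ \hline
$D^0\to K^-\ell^+\nu$ & 4.2 & 0 & $0.9765(2)(6)$ & $0.97606(16)(500)$ & $0.969$--$0.982$\\ \hline
$D^0\to\pi^-\ell^+\nu$ & 2.6 & 0 & $0.9870(2)(6)$ & $0.98671(17)(500)$ & $0.898$--$0.992$\\ \hline
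$D_s\to K^0\ell^+\nu$ & 3.5 & 0.8 & $0.9814(1)(6)$ & $0.98099(10)(500)$ & --\\ \hline
\end{tabular}
\end{table}

For $D\to K$, Ref.~\cite{HPQCD} gives $R_0=0.9779(2)$, which is $0.0018$ above the value of Ref.~\cite{FNAL}. The latter agrees with Ref.~\cite{Riggio}, and we have adopted it. This difference concerns $R_0$ alone, and our QED shift is $4\times10^{-4}$ for either input. It was hidden by the former QED error, but it is three times the new one and should be resolved. For $D_s\to\eta\ell^+\nu$, we have no $R_0$ of comparable precision. For $R_0$ between $0.97$ and $0.98$, Eq.~(\ref{main}) gives $R-R_0\simeq(5\text{--}6)\times10^{-4}$, with an error of about the same size.

Multiplying the measured electron branching fractions by $R$, we obtain the muon branching fractions of Table \ref{tBR}. Their errors are dominated by the electron input. The BESIII values for $D^0\to K^-$ correspond to $R=0.971$, with a statistical error of $0.003$ and systematic errors of $0.5\%$ on each branching fraction. This is compatible with our prediction.

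\begin{table}[ht]
\caption{Muon branching fractions (in \%).}
\label{tBR}
\begin{tabular}{|l|c|c|c|c|}
\hline
Decay & Electron input & This work & IWF models \cite{RX} & Exp.\\ \hline
$D^0\to K^-\mu^+\nu$ & $3.548(18)$ \cite{BESK} & $3.465(18)$ & $2.326$--$3.835$ & $3.445(18)$ \cite{BESK}\\ \hline
$D^0\to\pi^-\mu^+\nu$ & $0.291(4)$ \cite{PDG} & $0.287(4)$ & $0.097$--$0.914$ & $0.267(12)$ \cite{PDG}\\ \hline
$D_s\to K^0\mu^+\nu$ & $0.34(4)$ \cite{PDG} & $0.33(4)$ & -- & --\\ \hline
\end{tabular}
\end{table}

Our predictions refer to photon-inclusive widths. A cut on the photon energy or on the bare lepton momentum restores the collinear logarithms, and its effect must be corrected in the efficiency of the measurement. Resonant cascades such as $D_s\to\phi(\to\eta\gamma)\ell^+\nu$ are counted in the corresponding vector channel.

\section{Conclusions}
\label{s4}

We have derived the lepton mass expansion of the order $\alpha$ correction to the photon-inclusive widths of $D_{(s)}\to P\ell\nu$, Eq.~(\ref{main}). The correction to the muon-to-electron ratio starts at order $\alpha m_\mu^2\ln m_\mu$, with a coefficient fixed by the uncorrected ratio. The cubic term is given by the vacuum polarization around the parent meson, and it is absent for $D^0$. These statements need neither an IWF nor the point-like approximation, and they agree with the four solvable cases.

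With the lattice input, we find $R=0.9765(2)(6)$ for $D^0\to K^-$, $0.9870(2)(6)$ for $D^0\to\pi^-$ and $0.9814(1)(6)$ for $D_s\to K^0$. The QED uncertainty is reduced from $0.005$ to $0.0006$, well below the present experimental errors. The suppression of this uncertainty by $(\alpha/\pi)(1-R_0)$ is derived, whereas its numerical value relies on the estimate of Eq.~(\ref{c}). The absolute electron widths are not improved here. A calculation of the single constant $c$ in each channel would bring the QED error of $R$ below the lattice one.

\end{document}
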